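# A Single Price for Perishable Inventory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller with a limited stock and a deadline should in principle adjust her price continuously, yet many sellers post one price. We determine exactly how much revenue this can cost in the model of Gallego and van Ryzin when valuations have a monotone hazard rate. Take any dynamic pricing policy, and post the average price at which it sells for the whole season. We prove that this retains at least a fraction $\gamma_1\approx0.9327$ of the policy's expected sales and revenue, for every inventory and market size. The constant cannot be improved, even if the single price is chosen optimally. The previous guarantee valid for all inventories was $1-1/e\approx0.632$. We also give the tight constant for each inventory level, and show that the tight guarantee against the optimal auction is about $0.7825$.

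## 1 Introduction

Airline seats, hotel rooms and event tickets are in fixed supply and lose their value at a known date. In the standard model of this problem, due to Gallego and van Ryzin [7], buyers arrive as a Poisson process and the optimal price depends on both the stock and the time remaining. Such a price changes constantly, which is costly to implement and may encourage buyers to wait. It is therefore natural to ask how much a seller gives up by never changing her price.

Computation and theory have given different answers. In experiments with exponential demand, Gallego and van Ryzin found that the best fixed price loses only a few percent. The best general guarantee for $k$ units is $1-k^ke^{-k}/k!$, which is $63\%$ for one unit and does not reach $93\%$ until $k$ is over thirty. This guarantee is tight for regular valuations, but the instances that show it are heavy-tailed. To our knowledge, the worst case has remained unknown for valuations with a monotone hazard rate (MHR). This class contains the exponential, linear and logit demand functions commonly used in revenue management.

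We settle this question. For each $k$, we show that the worst MHR demand function is exponential. We then show that the worst inventory is a single unit. The resulting constant is

$$\gamma_1=\inf_{0<m<1}\frac{1-\exp\left(-e\,m\,(1-m)^{(1-m)/m}\right)}{m}\approx0.9327 .$$

The guarantee holds against every policy, optimal or not. The price that achieves it is the policy's expected revenue divided by its expected number of sales, so it can be estimated from sales records without knowing the demand function.

We also compare a single price with the optimal auction, which collects all bids before allocating any unit. The same method gives the tight constant, about $0.7825$, and one unit is again the worst case.

The four-digit values above are numerical evaluations of explicit one-variable infima. We prove that the two constants lie in $[0.93,0.933)$ and $[0.78,0.79)$, respectively.

### 1.1 Related work

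Gallego and van Ryzin [7] introduced the model, solved it for exponential demand, and proved that a fixed price is asymptotically optimal as stock and demand grow. The bound $1-k^ke^{-k}/k!$ appears in the work of Yan [13] on correlation gaps. Dütting, Fischer and Klimm [5] gave tight gaps between static and dynamic prices for a fixed number of buyers with general or regular valuations. Chen, Farias and Trichakis [3] proved a $1-1/e$ guarantee when buyers are strategic, and Ma, Simchi-Levi and Zhao [10] studied price calendars.

For a single item and a fixed number of MHR buyers, Giannakopoulos, Poças and Zhu [8] and Jin, Li and Qi [9] compared one price with the optimal auction. The latter obtained a tight ratio of about $1.27$. The extremal role of the exponential distribution is familiar from these papers, and the one-unit case of our Theorem 6 is a Poisson counterpart of their results.

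The idea of building a static price by averaging a dynamic policy is used by Besbes, Elmachtoub and Sun [2] for reusable resources and by Bergquist and Elmachtoub [1] for queues. Elmachtoub and Shi [6] showed that the MHR assumption improves the guarantees for reusable resources. These papers study steady states, whereas our inventory is never replenished.

## 2 Preliminaries

A seller has $k$ units to sell during the interval $[0,1]$. Buyers arrive as a Poisson process of rate $\Lambda$, each with an independent valuation $v\ge0$. A buyer purchases one unit if stock remains and $v$ is at least the current price. The *demand function* is $\lambda(p)=\Lambda\Pr[v\ge p]$. We assume that valuations are MHR, meaning that $\ln\lambda$ is concave on the interval where $\lambda>0$. A time-varying arrival rate reduces to this model by a change of clock.

A *policy* is a predictable, possibly randomized, price process $(p_t)$. The number $N_t$ of units sold has intensity $\mu_t=\lambda(p_t)\mathbf 1\{N_{t-}<k\}$. The expected sales and revenue are

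$$m=\mathbb E\int_0^1\mu_t\,dt,\qquad \mathrm{Rev}=\mathbb E\int_0^1p_t\mu_t\,dt .$$

The revenue is finite because $\lambda$ decays at least exponentially. We assume $m>0$ and call $\bar p=\mathrm{Rev}/m$ the *average price* of the policy.

A fixed price $p$ sells $s_k(\lambda(p))$ units in expectation, where

$$s_k(q)=\mathbb E\min(k,\mathrm{Poi}(q)).$$

We have $s_k'(q)=\Pr[\mathrm{Poi}(q)\le k-1]$. Hence $s_k$ is increasing and concave, and $s_k(q)/q$ is decreasing. Writing $P_k=k^ke^{-k}/k!$, we have $s_k(k)=k(1-P_k)$.

By *exponential demand with parameter $a>0$* we mean $\lambda(p)=ae^{1-p}$. The price that induces demand $q$ is then $1+\ln(a/q)$. Define

$$R_k(q,a)=s_k(q)\left(1+\ln\frac aq\right),\qquad S_k(a)=\max_{q>0}R_k(q,a),\qquad V_k(a)=\ln\sum_{i=0}^k\frac{a^i}{i!}.$$

Thus $S_k(a)$ is the revenue of the best fixed price under exponential demand. Gallego and van Ryzin [7] showed that $V_k(a)$ is the optimal dynamic revenue. We use their result as an inequality that holds whatever the demand function is.

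**Lemma 1.** *For every policy, demand function and $a>0$,*

$$\mathbb E\int_0^1\mu_t\left(1+\ln\frac a{\mu_t}\right)dt\le V_k(a),$$

*where $0\ln0=0$. Under exponential demand with parameter $a$, the left side is the revenue, and some policy attains equality.*

The second lemma says that every level of demand is optimal in some exponential market.

**Lemma 2.** *For every $q>0$ there is an $a$ such that $1+\ln(a/q)>0$ and $R_k(q,a)=S_k(a)$.*

The two lemmas are proved in Appendices A and B.

## 3 Dynamic Prices

In this section we compare one price with arbitrary policies. Subsection 3.1 works out an example, and Subsection 3.2 reduces the general problem to exponential demand. Subsection 3.3 identifies the worst inventory, and Subsection 3.4 gives bounds for each inventory.

### 3.1 Warm-Up: One Unit

Let $k=1$ and let demand be exponential with parameter $a$. When time $\tau$ remains, the optimal policy sells at rate $a/(1+a\tau)$ (see Appendix A). It makes a sale with probability $m=a/(1+a)$ and earns $\ln(1+a)$. Its average price is $\bar p=\ln(1+a)/m$, and the demand at this price is

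$$q_m=ae^{1-\bar p}=e\,m\,(1-m)^{(1-m)/m}.$$

Posting $\bar p$ throughout therefore retains a fraction $(1-e^{-q_m})/m$ of both sales and revenue.

For $a=10$, the optimal revenue is about $2.398$. The best fixed price earns $94.5\%$ of this, and the average price earns $94.3\%$. For $a=99$, so that $m=0.99$, the average price earns $93.27\%$. We will see that no MHR instance is appreciably worse.

### 3.2 Reduction to Exponential Demand

Let

$$\gamma_k=\inf_{a>0}\frac{S_k(a)}{V_k(a)}.$$

**Theorem 3.** *For every MHR demand function and every policy, posting the policy's average price yields at least a fraction $\gamma_k$ of its expected sales and of its expected revenue. The revenue guarantee cannot be improved, even if any fixed price may be used.*

*Proof.* Let $q=\lambda(\bar p)$. Under the probability measure $\mu_t\,dt\,d\mathbb P/m$, the price has mean $\bar p$, and $\lambda(p_t)=\mu_t>0$ almost everywhere. Since $\ln\lambda$ is concave, Jensen's inequality gives $q>0$ and

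$$m\ln q\ge\mathbb E\int_0^1\mu_t\ln\mu_t\,dt .$$

Together with Lemma 1, this yields

$$m\left(1+\ln\frac aq\right)\le V_k(a)\qquad\text{for every }a>0. \tag{1}$$

Choose $a$ as in Lemma 2. Then

$$s_k(q)\left(1+\ln\frac aq\right)=S_k(a)\ge\gamma_kV_k(a)\ge\gamma_k\,m\left(1+\ln\frac aq\right).$$

Dividing by the positive factor gives $s_k(q)\ge\gamma_km$. Multiplying by $\bar p$ gives the claim for revenue.

Under exponential demand, the best fixed price earns $S_k(a)$ and the best policy earns $V_k(a)$. So no larger constant is possible. ∎

Because the average price is preserved exactly, the same price also retains a fraction $\gamma_k$ of the profit for every unit cost below $\bar p$.

### 3.3 General 93% Approximation

We now show that the worst case occurs with one unit.

**Theorem 4.** *We have*

$$\gamma_1=\inf_{0<m<1}\frac{1-e^{-q_m}}{m},$$

*and $0.93\le\gamma_1<0.933\le\gamma_k$ for every $k\ge2$. Hence $\gamma_1$ is the best guarantee for a single price that holds for all inventories and all MHR demand functions.*

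The formula follows from the warm-up and Theorem 3. For $k\ge10$, we use (1) to show that the demand at the average price exceeds $m$ by a sufficient margin. For $k\le9$, we exhibit a few demand levels, one of which is good for each $a$. Convexity reduces the verification to finitely many inequalities. The details are in Appendix C.

### 3.4 Bounds for Specific Inventories

Inequality (1) recovers the known bound, and the exponential case gives an upper bound in closed form.

**Theorem 5.** *For every $k$,*

$$1-P_k\le\gamma_k\le\frac{s_k\left(e\,(k!)^{1/k}\right)}{k}.$$

*In particular, $1-\gamma_k\sim1/\sqrt{2\pi k}$ as $k\to\infty$.*

*Proof.* Taking $a=m$ in (1) and using $V_k(a)\le a$, we get

$$q\ge m. \tag{2}$$

Since $m\le k$, it follows that $s_k(q)/m\ge s_k(m)/m\ge s_k(k)/k=1-P_k$. Applying this to the optimal policy under exponential demand proves the lower bound.

For the upper bound, consider the same policy for parameter $a$. It satisfies Lemma 1 for every parameter, with equality at $a$. Differentiating in the parameter gives $m=aV_k'(a)$.

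As $a\to\infty$, we have $m=k-O(1/a)$ and $V_k(a)=k\ln a-\ln k!+O(1/a)$. Therefore

$$\ln q=1+\ln a-\frac{V_k(a)}{m}\longrightarrow1+\frac{\ln k!}{k}.$$

Theorem 3 gives $\gamma_k\le s_k(q)/m$, and we pass to the limit.

The last claim follows from Stirling's formula, since $e(k!)^{1/k}=k+O(\ln k)$ and $s_k'\le1$. ∎

For example, $0.933\le\gamma_2\le0.938$ and $0.933\le\gamma_3\le0.941$. The MHR assumption thus changes the guarantee greatly for small inventories, but leaves the leading term of the loss unchanged for large ones.

## 4 Optimal Auctions

We now let the seller gather all buyers and run the revenue-maximizing incentive-compatible, individually rational auction. Let

$$W_k(a)=\int_0^a\frac{s_k(z)}{z}\,dz,\qquad\beta_k=\inf_{a>0}\frac{S_k(a)}{W_k(a)}.$$

**Theorem 6.** *For every MHR demand function, posting the average price paid in the optimal auction earns at least a fraction $\beta_k$ of that auction's revenue. This cannot be improved, even if any fixed price may be used. Moreover, $0.78\le\beta_1<0.79\le\beta_k$ for every $k\ge2$.*

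The proof expresses the auction's revenue as a weighted average of prices and derives (1) with $W_k$ in place of $V_k$. It appears in Appendix D, along with a one-variable formula for $\beta_1\approx0.7825$.

## 5 Conclusion

With MHR valuations, dynamic pricing of a perishable stock gains at most about $7.2\%$ in revenue over the best single price, and this bound is tight. Larger gains must come from features outside the model, such as heavy tails, valuations that change during the season, or unknown demand. Several questions remain.

- Is $\gamma_k$ increasing in $k$? We have shown only that $k=1$ is the minimum.
- What is the tight constant for $k$ units when the number of buyers is fixed rather than Poisson?
- Does a similar guarantee hold for several substitutable products, each with its own stock?

## A Proof of Lemma 1

We follow the verification argument of [7]. For $n$ units and time $\tau$ remaining, let

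$$J(n,\tau)=\ln\sum_{i=0}^n\frac{(a\tau)^i}{i!},\qquad\Delta=J(n,\tau)-J(n-1,\tau).$$

Then $J(0,\tau)=J(n,0)=0$, and $\partial_\tau J=ae^{-\Delta}$ for $n\ge1$. The inequality $1+\ln z\le z$ gives, for every $\mu\ge0$,

$$\mu\left(1+\ln\frac a\mu\right)\le ae^{-\Delta}+\mu\Delta,$$

with equality at $\mu=ae^{-\Delta}$. Applying Dynkin's formula to $J(k-N_t,1-t)$, we obtain

$$V_k(a)=\mathbb E\int_0^1\left(ae^{-\Delta}+\mu_t\Delta\right)\mathbf 1\{N_{t-}<k\}\,dt\ \ge\ \mathbb E\int_0^1\mu_t\left(1+\ln\frac a{\mu_t}\right)dt .$$

Under exponential demand, $p_t=1+\ln(a/\mu_t)$ whenever $\mu_t>0$. Posting the price $1+\Delta$ gives equality. ∎

## B Proof of Lemma 2

Write $s=s_k$ and $\eta(z)=s(z)/(zs'(z))$. Then

$$\partial_zR_k(z,a)=s'(z)\left(1+\ln\frac az-\eta(z)\right).$$

We claim that $\eta$ is nondecreasing. The function

$$-\frac{zs''(z)}{s'(z)}=\frac{z^k/(k-1)!}{\sum_{i<k}z^i/i!}$$

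is increasing. Hence $s'(uz)/s'(z)$ is nondecreasing in $z$ for each $u\in(0,1)$. The claim follows because $\eta(z)=\int_0^1s'(uz)/s'(z)\,du$.

Choose $a$ so that $1+\ln(a/q)=\eta(q)>0$. The derivative of $R_k(\cdot,a)$ is then positive below $q$ and negative above it, so $q$ is the maximizer. ∎

## C Proof of Theorem 4

**The formula for $\gamma_1$.** Consider the instance of Subsection 3.1. Theorem 3 gives the first inequality below, and optimality of the best fixed price gives the second:

$$\gamma_1\le\frac{1-e^{-q_m}}{m}\le\frac{S_1(a)}{V_1(a)}.$$

Taking the infimum over $a$ proves the formula. At $m=0.99$ we have $q_m\approx2.5688$ and a ratio of about $0.9327$, so $\gamma_1<0.933$.

**Case 1: $k\ge10$.** Let $c=0.933$, and let $m$ and $q$ satisfy (1) with $0<m\le k$. We show that $s_k(q)\ge cm$. Applied to the optimal policy under exponential demand, this gives $\gamma_k\ge c$.

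Put $u=k-m$, $P=P_k$ and $\phi(z)=k-s_k(z)$. The function $\phi$ is convex and decreasing. Our goal is

$$\phi(q)\le0.067k+0.933u. \tag{3}$$

*Step 1: three values of $\phi$.* We have $\phi(k)=kP$. By Ramanujan's estimate [12, 4],

$$\Pr[\mathrm{Poi}(k)\le k-1]=\tfrac12-\theta P\quad\text{for some }\theta\in[\tfrac13,\tfrac12].$$

The left side equals $-\phi'(k)$. Also,

$$\phi''(z)=\Pr[\mathrm{Poi}(z)=k-1]\le P_{k-1}=e(1-1/k)^{k-1}P\le1.06P .$$

By Taylor's theorem,

$$\phi(k+x)\le kP-\frac x2+P\left(\theta x+0.53x^2\right).$$

Stirling's formula gives $P\le1/\sqrt{2\pi k}\le0.1262$. Since $\sqrt{k/2\pi}-0.067k$ is decreasing for $k\ge10$, we also have $kP-0.067k\le0.592$. Substituting these bounds gives

$$\begin{aligned}
\phi(k+1.93)-0.067k&\le0.592-0.965+0.371<0,\\
\phi(k+0.7)-0.067k&\le0.592-0.35+0.077<0.933\cdot0.4,\\
\phi(k-1.77)-0.067k&\le0.592+0.885+0.136<0.933\cdot1.75 .
\end{aligned} \tag{4}$$

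*Step 2: $u\ge1.75$.* The last line of (4) implies $s_k(k-1.75)\ge c(k-1.75)$. By (2), and since $s_k(z)/z$ is decreasing,

$$\frac{s_k(q)}{m}\ge\frac{s_k(m)}m\ge c.$$

*Step 3: $0\le u\le1.75$.* Let $L=-\ln P$. Since $P_k$ decreases in $k$, we have $L\ge-\ln P_{10}>2.078$.

For $a=ke^t$ with $t>0$, comparison with a geometric series gives

$$\sum_{i\le k}\frac{a^i}{i!}\le\frac{a^k}{k!\,(1-e^{-t})},\qquad\text{so}\qquad V_k(a)\le k(1+t)-L-\ln(1-e^{-t}).$$

Inequality (1) then yields

$$m\ln\frac qk\ge L+\ln(1-e^{-t})-(1+t)u .$$

Moreover, $q\ge m+m\ln(q/m)$, and

$$m\ln\frac km\ge(k-u)\left(\frac uk+\frac{u^2}{2k^2}\right)\ge u-0.06u^2 .$$

Combining these three inequalities,

$$q-k\ge L+\ln(1-e^{-t})-(1+t)u-0.06u^2 .$$

Taking $t=2$ and $t=0.7$, we find that $q-k$ is at least each of

$$x_1(u)=1.93-3u-0.06u^2,\qquad x_2(u)=1.39-1.7u-0.06u^2 .$$

We use $x_1$ on $[0,0.4]$ and $x_2$ on $[0.4,1.75]$. Each $x_i$ is concave, so $\phi(k+x_i(u))-0.933u$ is convex in $u$. It therefore suffices to check the endpoints, where

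$$x_1(0)=1.93,\qquad x_1(0.4)\ge0.7,\qquad x_2(0.4)\ge0.7,\qquad x_2(1.75)\ge-1.77 .$$

The three lines of (4) now give (3).

**Case 2: $k\le9$.** We use the following criterion.

**Lemma 7.** *Let $B(a)\le a$ be a convex function of $\ln a$ with slope at most $k$, and let $c>0$. Suppose that $a_1<\dots<a_r$ and $q_1,\dots,q_r$ satisfy:*

1. *$s_k(a_1)\ge ca_1$;*
2. *$R_k(q_i,a_i)\ge cB(a_i)$ for $i\le r$, and $R_k(q_i,a_{i+1})\ge cB(a_{i+1})$ for $i<r$;*
3. *$s_k(q_r)\ge ck$.*

*Then $S_k(a)\ge cB(a)$ for all $a>0$.*

*Proof.* For $a\le a_1$, we have $R_k(a,a)=s_k(a)\ge ca\ge cB(a)$.

The function $R_k(q_i,a)-cB(a)$ is concave in $\ln a$. For $i<r$ it is nonnegative at $a_i$ and $a_{i+1}$, and hence between them.

For $i=r$ it is nonnegative at $a_r$. It is also nondecreasing, because its slope in $\ln a$ is at least $s_k(q_r)-ck\ge0$. ∎

The function $B=V_k$ satisfies the hypotheses of the lemma. We take $c=0.93$ for $k=1$ and $c=0.933$ otherwise, with the points below. The values come from the definition of $V_k$ and the formula

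$$s_k(q)=k-e^{-q}\sum_{j<k}(k-j)\frac{q^j}{j!}.$$

They are rounded to four decimals. Each required inequality holds by more than the rounding error.

| $k$ | $a_i$ | $q_i$ | $s_k(a_1)$ | $s_k(q_i)$ | $V_k(a_i)$ |
|---|---|---|---|---|---|
| 1 | 0.14, 0.3, 0.75, 2.4, 9, 36, 150 | 0.18, 0.36, 0.75, 1.4, 2, 2.4, 2.7 | 0.1306 | 0.1647, 0.3023, 0.5276, 0.7534, 0.8647, 0.9093, 0.9328 | 0.1310, 0.2624, 0.5596, 1.2238, 2.3026, 3.6109, 5.0173 |
| 2 | 0.75, 1.7, 4.8, 19, 80 | 0.9, 1.6, 2.6, 3.4, 3.8 | 0.7010 | 0.8209, 1.2732, 1.6583, 1.8198, 1.8702 | 0.7087, 1.4219, 2.8519, 5.3008, 8.0959 |
| 3 | 1.5, 3.8, 12, 40 | 1.8, 3, 4, 4.8 | 1.4102 | 1.6412, 2.3279, 2.6520, 2.8015 | 1.4321, 3.0524, 5.9216, 9.3508 |
| 4 | 2.4, 6.5, 29 | 2.8, 4.4, 5.8 | 2.2524 | 2.5467, 3.3768, 3.7349 | 2.2992, 5.0024, 10.4337 |
| 5 | 3.3, 9, 30 | 3.8, 5.5, 6.8 | 3.1022 | 3.4600, 4.3218, 4.6709 | 3.1754, 6.8432, 12.3935 |
| 6 | 4.3, 10, 30 | 4.8, 6.5, 7.8 | 4.0329 | 4.3800, 5.2396, 5.6095 | 4.1443, 7.9609, 14.0416 |
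| 7 | 5.3, 11, 30 | 5.8, 7.5, 8.8 | 4.9665 | 5.3055, 6.1637, 6.5505 | 5.1179, 9.0564, 15.5370 |
| 8 | 6.3, 12, 30 | 6.8, 8.5, 9.8 | 5.9029 | 6.2355, 7.0927, 7.4938 | 6.0951, 10.1358, 16.9004 |
| 9 | 7.3, 13, 30 | 7.8, 9.5, 10.8 | 6.8420 | 7.1695, 8.0259, 8.4390 | 7.0754, 11.2031, 18.1476 |

This completes the proof of Theorem 4. ∎

## D Proof of Theorem 6

Write $s=s_k$. For $0<z\le\Lambda$, let $p(z)=\max\{p:\lambda(p)\ge z\}$ and $g(z)=zp(z)$. The MHR assumption makes $p$ a nonincreasing concave function of $\ln z$. Hence $g'=p+dp/d\ln z$ is nonincreasing, and $g(0+)=0$. Let $z^*$ maximize $g$.

Give each buyer a rank $z\in(0,\Lambda]$, so that ranks form a unit-rate Poisson process and a buyer of rank $z$ has valuation $p(z)$. Her virtual value is $g'(z)$. By Myerson's theorem [11], the optimal revenue is the expected sum of the up to $k$ largest positive virtual values. A buyer of rank $z$ is among the first $k$ with probability $s'(z)$, so the optimal revenue is

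$$A=\int_0^{z^*}g'(z)s'(z)\,dz .$$

Let $\nu$ be the positive measure with density $-zs''(z)$ on $(0,z^*)$ and an atom of mass $z^*s'(z^*)$ at $z^*$. For each of the functions $f=1$, $f=p$ and $f=1+\ln(a/z)$, integration by parts gives

$$\int f\,d\nu=\int_0^{z^*}(zf(z))'\,s'(z)\,dz .$$

Thus $\nu$ has total mass $m=s(z^*)$, which is the expected number of sales, and $\int p\,d\nu=A$.

Let $\bar p=A/m$ and $q=\lambda(\bar p)$. Jensen's inequality and $\lambda(p(z))\ge z$ give $m\ln q\ge\int\ln z\,d\nu$. For every $a>0$, it follows that

$$m\left(1+\ln\frac aq\right)\le\int_0^{z^*}\ln\frac az\,s'(z)\,dz\le\int_0^{a}\ln\frac az\,s'(z)\,dz=W_k(a).$$

Choosing $a$ by Lemma 2, as in the proof of Theorem 3, yields $s(q)\ge\beta_km$. Under exponential demand we have $g'(z)=\ln(a/z)$ and $z^*=a$, so $A=W_k(a)$. This proves tightness.

**One unit.** The argument at the start of Appendix C gives

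$$\beta_1=\inf_{a>0}\frac{1-e^{-q(a)}}{1-e^{-a}},\qquad q(a)=a\exp\left(1-\frac{W_1(a)}{1-e^{-a}}\right).$$

As $a\to\infty$, the difference $W_1(a)-\ln a$ tends to Euler's constant $C\approx0.5772$. Hence $\beta_1\le1-\exp(-e^{1-C})<0.783$.

**Lower bounds.** The derivative of $W_k$ with respect to $\ln a$ is $s_k(a)$, and $W_k(a)\le a$. So Lemma 7 applies with $B=W_k$.

For $k\ge4$, take $r=1$ and $a_1=q_1=k$. This gives $\beta_k\ge1-P_k\ge1-P_4>0.8$.

For $k\le3$, we use $W_1(a)=\int_0^a(1-e^{-z})\,dz/z$ and

$$W_2(a)=2W_1(a)-1+e^{-a},\qquad W_3(a)=3W_1(a)-\frac52+\frac{5+a}{2}\,e^{-a}.$$

The points below satisfy the conditions of Lemma 7, with $c=0.78$ for $k=1$ and $c=0.79$ for $k=2,3$.

| $k$ | $a_i$ | $q_i$ | $s_k(a_1)$ | $s_k(q_i)$ | $W_k(a_i)$ |
|---|---|---|---|---|---|
| 1 | 0.5, 1.6, 3, 5 | 0.6, 1.1, 1.35, 1.52 | 0.3935 | 0.4512, 0.6671, 0.7408, 0.7813 | 0.4438, 1.1335, 1.6889, 2.1878 |
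| 2 | 1.6, 3 | 1.6, 2.4 | 1.2732 | 1.2732, 1.6008 | 1.4690, 2.4275 |
| 3 | 2.8 | 3.2 | 2.2387 | 2.4081 | 2.6082 |

This completes the proof. ∎
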